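\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Tr}{Tr}

\title{Computing the automorphism group and the normaliser of a finite irreducible linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

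\begin{document}
\maketitle

\begin{abstract}
We show that the automorphism group of an irreducible subgroup of $\GL(n,q)$, and the normaliser of a completely reducible subgroup, can be computed in time $q^{O(n)}$. As a consequence, the isomorphism, conjugacy and normaliser problems for primitive permutation groups can be solved in polynomial time. By contrast, the isomorphism problem for transitive groups is at least as hard as tensor isomorphism.
\end{abstract}

\section{Introduction}

Throughout, groups are finite, $d(G)$ is the least number of elements that generate $G$, and $\log$ means $\log_2$. Groups are input and output as lists of generators. Algorithms are deterministic, and we suppress factors that are polynomial in the number of input generators.

One can find $\Aut G$ by trying all $|G|^{d(G)}$ images of a smallest generating set. With this in mind, Holt and Tracey \cite{HT} proved that $|G|^{d(G)}\le q^{O(n^2)}$ for irreducible $G\le\GL(n,q)$. The recent algorithm of Qiao and Zhang \cite{QZ} for groups given by multiplication tables reduces $|G|^{d(G)}$ to $|G|^{O(1)}$. The worst case for irreducible groups is then still $q^{O(n^2)}$, which is the cost of listing the whole of $\GL(n,q)$.

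We show that time polynomial in the number of vectors suffices. To \emph{list the isomorphisms} from one group to another will mean to construct a list of isomorphisms such that every isomorphism is a member of the list followed by an inner automorphism.

\begin{theorem}\label{thm:main}
Let $G,H\le\GL(n,q)$. The following can be done in time $q^{O(n)}$.
\begin{enumerate}[\upshape 1.]
\item If $G$ is irreducible, list the isomorphisms from $H$ to $G$. In particular, decide whether $G\cong H$, and compute $\Aut G$.
\item If $G$ is completely reducible, decide whether $G$ and $H$ are conjugate in $\GL(n,q)$, find a conjugating element if they are, and compute $N_{\GL(n,q)}(G)$.
\end{enumerate}
\end{theorem}

Part 2 is a linear counterpart of Wiebking's $2^{O(n)}$ algorithm for normalisers in $\Sym(n)$ \cite{Wiebking}. For groups of order $q^{O(n)}$, such as the soluble irreducible groups, Part 1 can also be deduced from \cite{QZ}. We make no use of that work.

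A second motivation for \cite{HT} was the normaliser problem for primitive subgroups of $\Sym(n)$. Roney-Dougal and Siccha \cite{RDS} solved this in time $2^{O(\log^3n)}$, and it is noted in \cite{HT} that $2^{O(\log^2n)}$ suffices for groups of affine type. Siccha \cite{Siccha} obtained polynomial time when the socle is not regular. We obtain polynomial time in all cases. Recall that a permutation group is \emph{quasiprimitive} if all of its nontrivial normal subgroups are transitive.

\begin{theorem}\label{thm:prim}
Let $G$ and $H$ be primitive, or more generally quasiprimitive, permutation groups of degree at most $n$. The following can be done in time $n^{O(1)}$.
\begin{enumerate}[\upshape 1.]
\item List the isomorphisms from $G$ to $H$, and in particular compute $\Aut G$.
\item If both groups have degree $n$, decide whether they are conjugate in $\Sym(n)$, find a conjugating element if they are, and compute $N_{\Sym(n)}(G)$.
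\end{enumerate}
\end{theorem}

Our last result indicates how far these bounds could be improved. The \emph{tensor isomorphism problem} over $\F_p$ is to decide whether two given subspaces of $A\otimes B$ lie in the same orbit of $\GL(A)\times\GL(B)$, where $A$ and $B$ are $\F_p$-spaces. Graph isomorphism and code equivalence both reduce to it; see \cite{GQ}.

\begin{theorem}\label{thm:hard}
Fix an odd prime $p$ and a prime power $q\equiv1\bmod p$. Tensor isomorphism over $\F_p$ reduces in polynomial time to the isomorphism problem for soluble transitive permutation groups, and to the isomorphism problem for soluble irreducible matrix groups over $\F_q$.
\end{theorem}

So Part 1 of Theorem~\ref{thm:prim} does not extend to transitive groups unless tensor isomorphism over $\F_p$ is solvable in polynomial time. Similarly, a bound of $2^{n^{o(1)}}$ for such a $q$ in Part 1 of Theorem~\ref{thm:main} would give a bound of the same form for tensor isomorphism.

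We prove Theorem~\ref{thm:main} in three stages. Section~\ref{sec:reduced} treats a class of groups that contains the primitive linear groups. For these, factoring out the layer lowers the bound of \cite{HT} on $d(G)\log|G|$ from $O(n^2\log q)$ to $O(n\log q)$. In Section~\ref{sec:irred} we solve the conjugacy problem for irreducible groups. We then reduce isomorphism to conjugacy, by showing that all irreducible modules of dimension at most $n$ can be constructed in time $q^{O(n)}$. Section~\ref{sec:cr} combines Luks's dynamic programming over subsets \cite{Luks99} with lifting through a chief series, as in \cite{CH}. Theorems~\ref{thm:prim} and~\ref{thm:hard} are proved in Sections~\ref{sec:prim} and~\ref{sec:hard}.

Several of the results that we quote depend on the classification of finite simple groups. We have not estimated the exponents. We leave open whether Part 1 of Theorem~\ref{thm:main} holds for completely reducible groups, and whether Part 2 holds for arbitrary subgroups.

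\section{The reduced case}\label{sec:reduced}

We first collect the algorithms and bounds that we quote, and then solve the conjugacy problem for reduced groups in Proposition~\ref{prop:reduced}.

In Sections~\ref{sec:reduced}--\ref{sec:cr}, $V$ is an $n$-dimensional space over $\F_q$, and subgroups of $\GL(V)$ are treated as permutation groups on $V$. \emph{Polynomial} means bounded by a fixed power of $|V|$, or of the degree in statements about permutation groups. For $G\le\GL(V)$ and $H\le\GL(V')$, we write $\Con(G,H)$ for the set of linear isomorphisms $x:V\to V'$ with $G^x=H$. The group induced on a subspace $U$ by its stabiliser in $G$ is denoted by $G[U]$.

The following can be done in polynomial time in permutation groups and their quotients \cite{KL,Luks93,Seress}, and we use this without further comment.
\begin{itemize}
\item Test membership, shorten generating sets, and compute orders, point stabilisers, normal closures, derived series and presentations.
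\item Evaluate homomorphisms, and compute kernels and preimages.
\item Compute chief series, socles, Fitting subgroups, centralisers of normal subgroups, and faithful permutation representations of composition factors.
\item If $G$ normalises $M$, compute $G\cap M$, and factorise elements of $GM$.
\end{itemize}
In particular we can compute the layer $E(G)$, which is the product of the components of $G$. It is the derived group of the preimage of $\Soc(C_G(F)/Z(F))$, where $F$ is the Fitting subgroup. We also use the fact that a composition series of a module over $\F_q$ can be found in time polynomial in $q$ and the dimension \cite{Ronyai}.

Let $\ab(G)$ denote the product of the orders of the abelian composition factors of $G$.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}[\upshape(i)]
\item If $G\le\GL(V)$ is completely reducible, then $\ab(G)\le|V|^{9/4}$, and $G$ has at most $|V|^{10}$ conjugacy classes.
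\item Let $S$ be a nonabelian simple group with a faithful permutation representation of degree $\mu$. Then $|\Out S|\le3\log\mu$, and $\Out S$ has a subnormal series with at most five factors, all cyclic.
\item If $A$ is a faithful irreducible $\F_rG$-module, with $r$ prime, then $|H^1(G,A)|<|A|$, and hence $|Z^1(G,A)|\le|A|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound in (i) follows from \cite[Theorem 2.10]{Pyber}, applied to the affine groups of the irreducible constituents over the prime field. The second is proved in \cite{LP}. The bound in (ii) is \cite[Lemma 2.6]{JP}, and the series comes from the description of $\Out S$ by diagonal, field and graph automorphisms. Part (iii) is proved in \cite{AG}.
\end{proof}

\begin{lemma}\label{lem:top}
Let $G,H\le\Sym(k)$ be transitive. In time $2^{O(k)}$ we can construct a set $\Pi$ such that $\{\pi\in\Sym(k):G^\pi=H\}=\Pi H$.
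\end{lemma}
\begin{proof}
The algorithm of \cite{Wiebking} finds one such $\pi$, if there is one, and the group $N=N_{\Sym(k)}(H)$, in time $2^{O(k)}$. Guralnick, Mar\'oti and Pyber \cite{GMP} proved that $|N:H|\le168^{(k-1)/7}$, so we can list the cosets of $H$ in $N$.
\end{proof}

\begin{lemma}\label{lem:simple}
The following can be done in polynomial time.
\begin{enumerate}[\upshape(i)]
\item Given a permutation group $X=\langle x_1,\dots,x_r\rangle$ and $y_1,\dots,y_r\in X$, find $b\in X$ with $x_i^b=y_i$ for all $i$, or show that there is none.
\item List the isomorphisms between two nonabelian simple permutation groups, using at most one from each class modulo inner automorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The solutions in the full symmetric group form the empty set or a coset $Cu$ of the centraliser $C$ of $X$ in that group. They can be found in polynomial time \cite{Luks93}. As $C$ normalises $X$, we can test whether $u\in CX$ and, if so, write $u=cb$ with $c\in C$ and $b\in X$.

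(ii) There is a constant $c$ such that a simple group of degree $N$ and order greater than $N^c$ is alternating of degree greater than $6$, or classical of dimension greater than $8$. For such a group, an isomorphism to the standard copy can be constructed in polynomial time \cite{Kantor,KLM}, and the outer automorphisms of the standard copy can be written down. For groups of order at most $N^c$, we find a generating pair by exhaustive search and try all of its images. Repetitions are removed using (i).
\end{proof}

We call an irreducible group $G\le\GL(V)$ \emph{reduced} if $E(G)$ and all abelian normal subgroups of $G$ act homogeneously on $V$. A completely reducible abelian group is homogeneous if and only if its linear span is a field. The next proof follows the usual analysis of primitive linear groups; compare \cite[Section 2]{HT}.

\begin{lemma}\label{lem:small}
Let $G\le\GL(V)$ be reduced, let $E=E(G)$, and write $E/Z(E)=S_1\times\dots\times S_t$ with each $S_i$ simple. Then $|Z(E)|<|V|$, and both
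\[
t!\prod_{i=1}^t|\Out S_i|\qquad\text{and}\qquad \bigl(|Z(E)|\,|G:E|\bigr)^{d(G/E)+1}
\]
are polynomial in $|V|$.
\end{lemma}
\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $G$. It spans a field $K$, of order $Q$ say. Put $m=\dim_KV$ and $\ell=\log(2m)$, so that $|V|=Q^m$. The group $A$ is cyclic of order less than $Q$. It centralises $E$, and so contains $Z(E)$ by maximality. The group $B=C_G(A)$ is $K$-linear and contains $E$, and $G/B$ embeds in the cyclic group $\Aut K$.

Let $F$ be the Fitting subgroup of $B$. By maximality, $Z(F)=A$. If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)A$ would be an abelian normal subgroup of $G$ larger than $A$. So $F/A$ is abelian. Each $x\in F$ is an eigenvector for the conjugation action of $F$ on $\End_KV$, with character $y\mapsto[x,y]\in A$, and this character determines $xA$. Hence coset representatives of $A$ in $F$ are linearly independent over $K$, and $|F:A|\le m^2$. The automorphisms of $F$ that are trivial on $A$ and on $F/A$ embed in $\Hom(F/A,A)$, which has order at most $m^2$. Since $|\Aut(F/A)|\le(m^2)^{2\log m}$, we get
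\[
\log|B:C_B(F)|=O(\ell^2). \tag{1}
\]

As $E$ is homogeneous, its absolutely irreducible constituents are Galois conjugate, and so they are all faithful. They have dimension at most $m$, because $E$ is $K$-linear. Each is a tensor product of $t$ modules of dimension at least $2$, so $t\le\log m$. Each $S_i$ is a composition factor of a subgroup of $\Sym(V)$, and therefore acts faithfully on at most $|V|$ points. By Lemma~\ref{lem:bounds}(ii),
\[
\log\Bigl(t!\prod_i|\Out S_i|\Bigr)\le t\log t+t\log(3m\log Q)=O(\ell^2\log Q). \tag{2}
\]

The generalised Fitting subgroup of $B$ is $FE$, so $C_B(FE)=A$. Hence $C_B(F)/AE$ embeds in $\Out(S_1\times\dots\times S_t)$. The order of this last group is bounded by (2), and by Lemma~\ref{lem:bounds}(ii) each of its subgroups can be generated by $6t$ elements. The series $G\ge B\ge C_B(F)\ge AE\ge E$, together with (1) and (2), now gives
\[
d(G/E)+1=O(\ell^2),\qquad \log\bigl(|Z(E)|\,|G:E|\bigr)=O(\ell^2\log Q).
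\]
The lemma follows, because $\ell^4\log Q=O(m\log Q)=O(\log|V|)$.
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $G,H\le\GL(V)$ be reduced. In polynomial time we can construct a set $\cX$ with $\Con(G,H)=\cX E(H)$.
\end{proposition}
\begin{proof}
Put $E=E(G)$ and $E^*=E(H)$. We may assume that $|G:E|=|H:E^*|$ and $|Z(E)|=|Z(E^*)|$. By Lemmas~\ref{lem:simple}(ii) and~\ref{lem:small}, we can list the isomorphisms $E/Z(E)\to E^*/Z(E^*)$. Since $E$ is perfect, each has at most one lift to an isomorphism $E\to E^*$. If the lift exists, then its graph is the derived group of the preimage in $E\times E^*$ of the graph of the given map. So we can list the isomorphisms $\theta:E\to E^*$.

Let $d=d(G/E)$. By Lemma~\ref{lem:small}, an exhaustive search finds $g_1,\dots,g_d$ with $G=\langle E,g_1,\dots,g_d\rangle$. For each $\theta$ and each $i$, we find all $h_i\in H$ such that
\[
\theta(a^{g_i})=\theta(a)^{h_i}\quad\text{for all }a\in E.
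\]
Each coset of $E^*$ contains either $0$ or $|Z(E)|$ of these, and Lemma~\ref{lem:simple}(i) finds them. By Lemma~\ref{lem:small}, there are polynomially many tuples $(\theta,h_1,\dots,h_d)$.

For each tuple, we solve the linear equations $g_ix=xh_i$ and $ax=x\theta(a)$ for $x\in\End V$, where $a$ runs over generators of $E$. As $G$ is irreducible, a solution is determined by the image of one nonzero vector, so there are at most $|V|$ solutions. Let $\cX$ consist of those that lie in $\Con(G,H)$.

Any $x\in\Con(G,H)$ can be multiplied on the right by an element of $E^*$ so that it induces a listed map $\theta$. It is then one of the solutions found.
\end{proof}

\section{The irreducible case}\label{sec:irred}

In this section we solve the conjugacy problem for irreducible groups, and deduce Part 1 of Theorem~\ref{thm:main}. The first step is to find a small invariant family of systems of imprimitivity.

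\begin{lemma}\label{lem:blocks}
To each irreducible $G\le\GL(V)$ we can attach a nonempty set $\cT(G)$ of decompositions $V=U_1\oplus\dots\oplus U_k$, with $k\ge1$, such that:
\begin{enumerate}[\upshape(i)]
\item $G$ permutes the summands transitively, and each $G[U_i]$ is reduced;
\item $\cT(G^x)=\cT(G)^x$ for every linear isomorphism $x$; and
\item $|\cT(G)|\le|V|^{10}$, and $\cT(G)$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $E(G)$, together with the abelian subgroups that are the normal closure in $G$ of at most two elements. Such elements lie in the Fitting subgroup, which has order at most $|V|^{9/4}$, so these subgroups can be listed. If they are all homogeneous, then $G$ is reduced. Indeed, an inhomogeneous abelian normal subgroup is either cyclic or contains a noncyclic $2$-generator subgroup, and the normal closure of the latter cannot lie in a field. In this case we let $\cT(G)$ consist of the trivial decomposition.

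Otherwise, at most $|V|^5$ of the listed subgroups are inhomogeneous. For each of these, let $W$ be one of its homogeneous components. By Clifford's theorem $G[W]$ is irreducible. We compute $\cT(G[W])$ recursively, and for each of its members we put into $\cT(G)$ the decomposition formed by the $G$-translates of the summands.

By induction, the result does not depend on the choice of component $W$, and (i) and (ii) hold. Since $|W|\le|V|^{1/2}$, the recursion tree has at most $|V|^{5+5/2+5/4+\cdots}\le|V|^{10}$ leaves, which gives (iii).
\end{proof}

The layers of the groups $G[U_i]$ may be too large to search through. The next lemma shows that there is no need to do so.

\begin{lemma}\label{lem:semisimple}
Let $Z\le M$ be normal subgroups of a permutation group $\Gamma$, with $M/Z=S_1\times\dots\times S_r$ a product of nonabelian simple groups. Let $G$ and $H$ be subgroups of $\Gamma$ that contain $Z$. Suppose that, for each $i$, both $N_G(S_i)$ and $N_H(S_i)$ induce all inner automorphisms of $S_i$. Then $\{b\in M:G^b=H\}$ is empty or is a single coset $b(H\cap M)$, and it can be found in polynomial time.
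\end{lemma}
\begin{proof}
We work modulo $Z$. The projection of $H\cap M$ to $S_i$ is normalised by $N_H(S_i)$, so it is $1$ or $S_i$. By Scott's lemma \cite[p.~328]{Scott}, $H\cap M$ is a direct product of full diagonal subgroups, supported on disjoint sets of indices. We can find these sets from the projections to pairs of factors. The same applies to $G\cap M$, and we may assume that the two families of supports agree.

Suppose that $G^b=H$, where $b=(b_1,\dots,b_r)$. After multiplying $b$ by an element of $H\cap M$, we may assume that $b_i=1$ whenever $i$ is the least index in its support. We show how to compute all other coordinates of $b$. This proves uniqueness, and it then remains only to test the candidate.

Let $j$ lie in the support with least index $i$. The groups $G\cap M$ and $H\cap M$ define isomorphisms $\delta,\delta':S_i\to S_j$, and $\delta'(s)=\delta(s)^{b_j}$ for all $s\in S_i$. So $b_j$ is unique, and Lemma~\ref{lem:simple}(i) finds it.

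Now let $j$ lie in none of the supports, so that $H\cap M$ centralises $S_j$. Since $\Out S_j$ is soluble, the last term $R$ of the derived series of $N_G(S_j)$ induces exactly the inner automorphisms of $S_j$. For each generator $g$ of $R$, find the element $s_g\in S_j$ that acts as $g$ does, and find some $h\in H\cap gM$. Then $g^b\in h(H\cap M)$, so $h$ acts on $S_j$ as conjugation by $s_g^{b_j}$. We can therefore compute $s_g^{b_j}$. The elements $s_g$ generate $S_j$, so $b_j$ is again unique and is found by Lemma~\ref{lem:simple}(i).
\end{proof}

\begin{proposition}\label{prop:irred}
Let $G,H\le\GL(V)$ be irreducible. In polynomial time we can construct a set $\cX$ with $\Con(G,H)=\cX H$.
\end{proposition}
\begin{proof}
Fix a decomposition $U_1\oplus\dots\oplus U_k$ in $\cT(G)$. Each $x\in\Con(G,H)$ maps it to some member $U'_1\oplus\dots\oplus U'_k$ of $\cT(H)$. We consider each member with $k$ summands in turn.

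The permutation $\pi$ defined by $U_ix=U'_{i\pi}$ conjugates the transitive subgroup of $\Sym(k)$ induced by $G$ to that induced by $H$. After multiplying $x$ by an element of $H$, we may assume that $\pi$ lies in the set $\Pi$ of Lemma~\ref{lem:top}. As $2^k\le|V|$, we can consider each $\pi\in\Pi$ in turn.

The restriction of $x$ to $U_i$ lies in $\Con(G[U_i],H[U'_{i\pi}])$. Proposition~\ref{prop:reduced} expresses this set as $\cX_iE(H[U'_{i\pi}])$, where $|\cX_i|\le|U_i|^c$ for an absolute constant $c$. Hence $x=yb$, where
\[
y\in\cX_1\times\dots\times\cX_k,\qquad b\in M:=\prod_{j=1}^kE(H[U'_j])\le\GL(V).
\]
There are at most $\prod_i|U_i|^c=|V|^c$ choices for $y$, and we consider each in turn.

The groups $G^y$ and $H$ both permute the subspaces $U'_j$, and $G^y[U'_j]=H[U'_j]$ for all $j$. So both groups normalise $M$, and both induce all inner automorphisms of each component of $M$. Let $Z=Z(M)$, so that $|Z|\le|V|$ by Lemma~\ref{lem:small}. Since $(G^yZ)^b=HZ$, Lemma~\ref{lem:semisimple} produces $b_0\in M$ such that every possible $b$ lies in $b_0Z(H\cap M)$. Thus $x\in yb_0zH$ for some $z\in Z$. We let $\cX$ consist of those elements $yb_0z$ that lie in $\Con(G,H)$.
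\end{proof}

An abstract isomorphism need not preserve the natural module. We deal with this by constructing every module to which it could be mapped.

\begin{lemma}\label{lem:modules}
Let $H$ be any subgroup of $\GL(V)$. In polynomial time we can construct, up to isomorphism, all irreducible $\F_qH$-modules of dimension at most $n$.
\end{lemma}
\begin{proof}
Let $H_i$ be the pointwise stabiliser in $H$ of the first $i$ vectors of a basis of $V$. Then $H_0=H$, $H_n=1$ and $|H_{i-1}:H_i|<|V|$. Let $p$ be the characteristic of $\F_q$. The group $H_i/O_p(H_i)$ acts faithfully and completely reducibly on the direct sum of the $H_i$-composition factors of $V$. So it has at most $|V|^{10}$ conjugacy classes, by Lemma~\ref{lem:bounds}(i). Since $O_p(H_i)$ acts trivially on every irreducible $\F_qH_i$-module, there are at most $|V|^{10}$ such modules.

Suppose that we have the required list for $H_i$. An irreducible $H_{i-1}$-module $W$ of dimension at most $n$ has an irreducible $H_i$-submodule $W_0$, which is in the list. By Frobenius reciprocity, $W$ is a quotient of the module induced from $W_0$, and this has dimension less than $n|V|$.

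We therefore induce each listed module to $H_{i-1}$. The matrices can be computed because each listed representation is a homomorphism to a permutation group of degree at most $|V|$. We find the composition factors, keep those of dimension at most $n$, and remove repetitions by solving linear equations. After $n$ steps we reach $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
An isomorphism $\phi:H\to G$ is a faithful irreducible representation of $H$ of degree $n$. So it has the form $h\mapsto\rho(h)^x$, where $\rho$ is one of the representations given by Lemma~\ref{lem:modules} and $x\in\Con(\rho(H),G)$. For each faithful $\rho$ of degree $n$, Proposition~\ref{prop:irred} lists these elements $x$ modulo $G$.
\end{proof}

\section{The completely reducible case}\label{sec:cr}

We shall add one irreducible constituent at a time. At each step we must match two subdirect products, and the following count keeps the relevant orbits short.

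\begin{lemma}\label{lem:complements}
Let $A$ be a minimal normal subgroup of a group $L$.
\begin{enumerate}[\upshape(i)]
\item If $A$ is abelian, then it has at most $\ab(L)^2$ complements in $L$.
\item Suppose that $A\cong S^t$, with $S$ nonabelian simple. Then the complements that induce all inner automorphisms of $A$ form at most $t\,|\Out S|\log|L|$ classes under conjugation by $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $C=C_L(A)$.

(i) If there are any complements, then there are $|Z^1(L/A,A)|$. Restricting cocycles to $C/A$, we see that this is at most $|Z^1(L/C,A)|\,|\Hom_L(C/A,A)|$. The first factor is at most $|A|^2$, by Lemma~\ref{lem:bounds}(iii). The second is $|\End_LA|^\delta\le|A|^\delta$, where $A^\delta$ is the largest $L$-quotient of $C/A$ that is a power of $A$. Since $|A|^{\delta+1}\le\ab(L)$, the bound follows.

(ii) Let $K$ be such a complement. Then $K\cap(C\times A)$ is the graph of an epimorphism $\sigma:C\to A$. No nontrivial element of $A$ normalises this graph, so $K$ is its normaliser, and $\sigma$ determines $K$.

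The kernel of $\sigma$ is normal in $KA=L$, and $C/\ker\sigma$ is a nonabelian chief factor of $L$. The quotient of $C$ by the intersection of distinct kernels of this kind is the direct product of the corresponding chief factors. So there are at most $\log|L|$ possible kernels.

Two maps $\sigma$ with the same kernel differ by an automorphism $\theta$ of $A$. Each of them commutes with the action of $L$ up to inner automorphisms of $A$. Hence the image of $\theta$ in $\Out A=\Out S\wr\Sym(t)$ centralises the image of $L$. As $L$ is transitive on the $t$ factors, this centraliser has order at most $t\,|\Out S|$. Finally, if $\theta$ is inner, then the two complements are conjugate under $A$.
\end{proof}

\begin{lemma}\label{lem:subdirect}
Let $V=W\oplus U$, let $X\le\GL(W)$ and $Y\le\GL(U)$ be completely reducible, and let $X\le\Gamma\le N_{\GL(W)}(X)$. Given subdirect subgroups $G$ and $H$ of $X\times Y$, we can compute $\{x\in\Gamma\times Y:G^x=H\}$, as a coset or the empty set, in polynomial time.
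\end{lemma}
\begin{proof}
Take a chief series $Y=Y_0>\dots>Y_l=1$. Its terms are normal in $\Gamma\times Y$, and $GY_0=HY_0=X\times Y$. Suppose that we have replaced $G$ by a conjugate such that $GY_j=HY_j=L$, say, and that we know $\Gamma_j=N_{\Gamma\times Y}(L)$. Any element of $\Gamma\times Y$ that conjugates $GY_{j+1}$ to $HY_{j+1}$ lies in $\Gamma_j$. It suffices to find such an element, if there is one, and to compute $\Gamma_{j+1}=N_{\Gamma_j}(HY_{j+1})$.

The group $A=Y_j/Y_{j+1}$ is a minimal normal subgroup of $L/Y_{j+1}$. Let $K$ be a $\Gamma_j$-conjugate of $GY_{j+1}$ or $HY_{j+1}$. Then $KY_j=L$ and $K$ projects onto $Y$, so $K\cap Y_j$ is normal in $Y$. Hence either $K=L$, or $K/Y_{j+1}$ is a complement of $A$ that induces all inner automorphisms of $A$.

Suppose first that $A$ is abelian. Since $\ab(L)\le\ab(X)\ab(Y)\le|V|^{9/4}$, Lemma~\ref{lem:complements}(i) shows that the $\Gamma_j$-orbit of $HY_{j+1}$ has polynomial length. We enumerate this orbit, look for $GY_{j+1}$ in it, and obtain $\Gamma_{j+1}$ from Schreier generators.

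If $A$ is nonabelian, then we let $\Gamma_j$ act instead on $Y_j$-classes of subgroups. The orbit has polynomial length by Lemma~\ref{lem:complements}(ii). Lemma~\ref{lem:semisimple} decides whether two subgroups lie in the same class, and supplies a conjugating element. So we can enumerate the orbit, and look for the class of $GY_{j+1}$. We multiply each Schreier generator by an element of $Y_j$ so that it normalises $HY_{j+1}$. The resulting elements generate $\Gamma_{j+1}$ together with $N_{Y_j}(HY_{j+1})$, and this last group equals $HY_{j+1}\cap Y_j$ by Lemma~\ref{lem:semisimple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
By computing the submodule generated by each vector, we can check that $H$ is completely reducible, and decompose $V$ for both groups. We may assume that both have $r$ homogeneous components. Choose an irreducible submodule $U_i$ in each component for $G$, and let $m_i$ be its multiplicity. Define $U'_j$ and $m'_j$ similarly for $H$.

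For $I,J\subseteq\{1,\dots,r\}$, let $G_I$ be the group induced by $G$ on $\bigoplus_{i\in I}U_i$, and define $H_J$ likewise. Each element of $\Con(G_I,H_J)$ maps each $U_i$ to some $U'_j$. Let $\cC(I,J)$ be the set of those for which $m_i=m'_j$ whenever $U_i$ is mapped to $U'_j$. This set is empty, or is a coset of a group $\Gamma_J$ that contains and normalises $H_J$. We compute $\cC(I,J)$ for all pairs with $|I|=|J|\ge1$, in order of increasing size. There are at most $4^n\le|V|^2$ pairs, and Proposition~\ref{prop:irred} deals with those of size $1$.

Let $|I|>1$, and fix $i\in I$. For each $j\in J$ with $m'_j=m_i$, we find the elements of $\cC(I,J)$ that map $U_i$ to $U'_j$. Put $I_0=I\setminus\{i\}$ and $J_0=J\setminus\{j\}$. There are no such elements unless $\cC(I_0,J_0)$ contains an element $x_0$. Use Proposition~\ref{prop:irred} to write $\Con(G_{\{i\}},H_{\{j\}})=\cX H_{\{j\}}$. The required elements then lie in the cosets
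\[
(x_0,y)\,(\Gamma_{J_0}\times H_{\{j\}}),\qquad y\in\cX.
\]
For each $y$, the groups $G_I^{(x_0,y)}$ and $H_J$ are subdirect in $H_{J_0}\times H_{\{j\}}$, so Lemma~\ref{lem:subdirect} finds the required elements in that coset. This expresses $\cC(I,J)$ as a union of polynomially many cosets $x_\nu\Sigma_\nu$. If it is nonempty, then $\Gamma_J$ is generated by the groups $\Sigma_\nu$ and the elements $x_1^{-1}x_\nu$.

Now take $I=J=\{1,\dots,r\}$, so that $G_I\cong G$ and $H_J\cong H$. Each element of $\cC(I,J)$ matches the multiplicities, and so extends, summand by summand, to an element of $\Con(G,H)$. Conversely, $C=C_{\GL(V)}(H)$ is a product of general linear groups, one for each homogeneous component, and each is transitive on the irreducible submodules of its component. So every element of $\Con(G,H)$ is such an extension multiplied by an element of $C$. Generators of $C$ can be written down, because the fields involved have order at most $|V|$. This determines $\Con(G,H)$, and taking $H=G$ gives the normaliser.
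\end{proof}

\section{Primitive permutation groups}\label{sec:prim}

In this section $n$ bounds the degrees of the groups, and polynomial means $n^{O(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
Part 2 follows from Part 1. Indeed, a permutation that induces a given isomorphism $G\to H$ is determined by the image of one point, so we can find all such permutations for each listed isomorphism. Every conjugating permutation is one of these multiplied by an element of $H$.

For Part 1 we may assume that $|G|=|H|>1$. Let $M$ be a minimal normal subgroup of $G$. By hypothesis, $M$ is transitive.

Suppose first that $M$ is abelian. Then $M$ is the unique minimal normal subgroup, and $G=V\rtimes G_0$, where $V=M$ is a vector space of order at most $n$ over a prime field and $G_0\le\GL(V)$ is irreducible. We may assume that $H=V\rtimes H_0$ has the same form. An isomorphism $G\to H$ restricts on $V$ to some $x\in\Con(G_0,H_0)$. It is therefore conjugation by $x$, followed by an automorphism of $H$ that is trivial on $V$ and on $H/V$. Proposition~\ref{prop:irred} lists the elements $x$ modulo $H_0$. The automorphisms correspond to the elements of $Z^1(H_0,V)$. There are at most $n^2$ of these, by Lemma~\ref{lem:bounds}(iii), and we find them by solving the linear equations given by a presentation of $H_0$.

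Now suppose that $M\cong S^k$, with $S$ nonabelian simple. Let $\mu$ be the least index of a proper subgroup of $S$, and let $\omega$ be a point. Since $G=MG_\omega$, the group $G_\omega$ is transitive on the factors of $M$. So the projections of $M_\omega$ to these factors are all proper or all surjective. In the first case, $n\ge\mu^k$. In the second, $M_\omega$ contains none of the factors, and Scott's lemma gives $n\ge|S|^{k/2}$. Hence $\mu^k\le n^2$, and both $2^k$ and $|\Out S|^k$ are polynomial.

Put $M^*=C_G(M)$. If $M^*\ne1$, then $M^*$ is transitive. So $M$ and $M^*$ are regular, they are the only minimal normal subgroups, and $(M\times M^*)_\omega$ is the graph of a $G_\omega$-invariant isomorphism $M\to M^*$. In particular, $G$ acts equivalently on the simple factors of $M$ and on those of $M^*$. In all cases $\Soc G=MM^*$ has trivial centraliser. We may assume that $H$ has the same structure, with the same $S$ and $k$.

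Let $\phi:G\to H$ be an isomorphism. There are at most two choices for $\phi(M)$. After composing $\phi$ with an inner automorphism, we may assume that the induced bijection $\pi$ from the factors of $M$ to those of $\phi(M)$ lies in the set given by Lemma~\ref{lem:top}. If $M^*\ne1$, then $\pi$ determines how each $\phi(g)$ permutes the factors of $\phi(M)$, and hence how it permutes those of $\phi(M^*)$. So the image of one factor of $M^*$ determines the images of the others, giving at most $k$ choices. Modulo inner automorphisms from $\Soc H$, there are then at most $|\Out S|^{2k}$ choices for the restriction $\theta$ of $\phi$ to $\Soc G$. Lemma~\ref{lem:simple}(ii) constructs them.

Finally, $\theta$ extends to an isomorphism if and only if, for each generator $g$ of $G$, some $h\in H$ satisfies $\theta(a^g)=\theta(a)^h$ for all $a\in\Soc G$. The extension is then unique, and maps $g$ to $h$. The permutation of the simple factors induced by $h$ is known, and this confines $h$ to at most $|\Out S|^{2k}$ cosets of $\Soc H$. We test each coset using Lemma~\ref{lem:simple}(i).
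\end{proof}

\section{A reduction from tensor isomorphism}\label{sec:hard}

It remains to prove Theorem~\ref{thm:hard}. The passage from a bilinear map to a $p$-group of class $2$ is standard, but it usually gives groups with no small permutation representation. To obtain one, we borrow a device from the theory of reflexive operator spaces: if $I$ is a large enough identity matrix, then the annihilator of $I\otimes K$ is spanned by tensors of rank one. We arrange that a single orbit of such tensors suffices.

Vector spaces are now over $\F_p$, with $p$ odd. Let $A$ and $B$ be nonzero spaces of dimension at most $m$, and let $K\le A\otimes B$. We use the following consequence of Burnside's theorem.
\begin{quote}
$(*)$ If $W$ is an absolutely irreducible module and $\Lambda$ is a trivial module, then an element $\sum_jw_j\otimes f_j$ of $W\otimes\Lambda$, with the $w_j$ linearly independent, generates $W\otimes\langle f_1,f_2,\dots\rangle$.
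\end{quote}

Let $\E$ be a field of order $2^s\ge4$. The $2$-transitive group $C=\AGL(1,\E)$ has a permutation module $X$ with basis $(e_c)_{c\in\E}$, and $X=\langle\mathbf1\rangle\oplus X_0$, where $\mathbf1=\sum_ce_c$. The module $X_0$ is absolutely irreducible, because it is the sum of the nontrivial linear characters of the translation group, and $C$ permutes these transitively.

Let $T_1$ and $Y$ be the group $C$ and the module $X_0$ for the least $s\ge2$ with $2^s>m^2$. Then $m^2\le\dim Y\le4m^2$ and $\dim Y>1$. From now on $\E$, $C$, $X$ and $X_0$ refer to the least $s$ with $2^s\ge16m^4$. Let $N$ be the group of diagonal maps
\[
e_c\mapsto(-1)^{\Tr(uc+vc^3)+\epsilon}e_c\qquad(u,v\in\E,\ \epsilon\in\F_2).
\]
This is normalised by $C$, and we put $T_2=NC$. The characters $\chi_c$ of $N$ on the lines $\langle e_c\rangle$ are distinct, so $X$ is absolutely irreducible for $T_2$. If $c\ne c'$, then the pair $(c+c',c^3+c'^3)$ determines $\{c,c'\}$. So the characters $\chi_c\chi_{c'}$, for unordered pairs of distinct elements, are distinct and nontrivial.

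The soluble group $T=T_1\times T_2$ has order $m^{O(1)}$. It acts faithfully and completely reducibly on $\cU\oplus\cW$, where
\[
\cU=Y\otimes X\otimes A,\qquad\cW=X\otimes B,
\]
and the action on $A$ and $B$ is trivial. The element $\iota=\sum_ce_c\otimes e_c$ is fixed by $T_2$. After reordering the tensor factors, we may define $T$-modules
\[
R_K=Y\otimes\langle\iota\rangle\otimes K\le\cU\otimes\cW,\qquad Z_K=(\cU\otimes\cW)/R_K.
\]
Let $P_K$ be the group on $\cU\times\cW\times Z_K$ with multiplication
\[
(u,w,z)(u',w',z')=(u+u',\,w+w',\,z+z'+u\otimes w'),
\]
and put $G_K=P_K\rtimes T$. Elements of $R_K$ involve only the diagonal terms $e_c\otimes e_c$. So $R_K$ contains no subspace $u\otimes\cW$ with $u\ne0$, and no subspace $\cU\otimes w$ with $w\ne0$. Hence $Z(P_K)=P_K'=Z_K$. Also $O_p(T)=1$, so $P_K=O_p(G_K)$.

\begin{lemma}\label{lem:equiv}
We have $G_K\cong G_{K'}$ if and only if $K$ and $K'$ lie in the same orbit of $\GL(A)\times\GL(B)$.
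\end{lemma}
\begin{proof}
The construction is natural in $A$ and $B$, which proves the `if' part.

An isomorphism $G_K\to G_{K'}$ induces an automorphism of $T$, and a compatible linear automorphism $\phi$ of $P_K/P_K'=\cU\oplus\cW$. The spaces $\cU$ and $\cW$ are the homogeneous components of this module. Their constituents $Y\otimes X$ and $X$ are absolutely irreducible of different dimensions. So $\phi$ acts as $\phi_1\otimes g$ on $\cU$ and as $\phi_2\otimes h$ on $\cW$, where $g\in\GL(A)$ and $h\in\GL(B)$. Since $R_K$ is the kernel of the commutator map on $\cU\otimes\cW$, we get
\[
Y\otimes\langle\iota\rangle\otimes K'=(Y\otimes\langle\iota\rangle)^{\phi_1\otimes\phi_2}\otimes K^{g\otimes h}.
\]
Hence $K'=K^{g\otimes h}$.
\end{proof}

\begin{lemma}\label{lem:rankone}
In time $m^{O(1)}$ we can find $\xi\in\cU^*$ and $\eta\in\cW^*$ such that the $T$-orbit of $\lambda=\xi\otimes\eta$ spans $R_K^\perp=Z_K^*$.
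\end{lemma}
\begin{proof}
Put $\Lambda=(Y\otimes A\otimes B)^*$. We regard elements of $(\cU\otimes\cW)^*$ as $\E\times\E$ matrices with entries in $\Lambda$. Then $R_K^\perp$ consists of the matrices whose trace lies in $Y^*\otimes K^\perp$. If $\xi=(\xi_c)$ and $\eta=(\eta_c)$, with $\xi_c\in(Y\otimes A)^*$ and $\eta_c\in B^*$, then $\lambda$ has entries $\lambda_{cc'}=\xi_c\otimes\eta_{c'}$.

Since $\dim Y\ge\dim K^\perp$, we can use $(*)$ to choose a generator $\tau$ of the $T_1$-module $Y^*\otimes K^\perp$. Let $\alpha$ and $\beta$ run over bases of $(Y\otimes A)^*$ and $B^*$, and write $\tau=\sum_\beta\tau_\beta\otimes\beta$. As the values of $(\xi_c,\eta_c)$, we take each of the pairs
\[
(\tau_\beta,\beta),\qquad(\alpha,\beta),\qquad(\alpha,-\beta),\qquad(\alpha,0),\qquad(0,\beta)
\]
for one element $c$, and we take $(0,0)$ for the remaining elements. There are at most $14m^4$ pairs, so this is possible. The trace of $\lambda$ is $\tau$, so the submodule $M$ generated by $\lambda$ lies in $R_K^\perp$.

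The module $M$ is the sum of its weight spaces for $N$. So it contains the diagonal part of $\lambda$ and, for each $c\ne c'$, the part of $\lambda$ in positions $(c,c')$ and $(c',c)$. If $c$ carries $(\alpha,0)$ and $c'$ carries $(0,\beta)$, then this part has the single nonzero entry $\alpha\otimes\beta$. As $C$ is $2$-transitive, $M$ contains all matrices with zero diagonal.

The diagonal matrices form the $C$-module $X\otimes\Lambda$. Averaging over the translation group splits the diagonal part of $\lambda$ as $|\E|^{-1}\mathbf1\otimes\tau+\lambda_0$, where $\lambda_0\in X_0\otimes\Lambda$ and both terms lie in $M$. The differences $\lambda_{cc}-\lambda_{c'c'}$ include every $\alpha\otimes\beta$, so they span $\Lambda$. By $(*)$, $\lambda_0$ generates $X_0\otimes\Lambda$, which is the space of diagonal matrices of trace zero. Finally, $\mathbf1\otimes\tau$ generates $\mathbf1\otimes Y^*\otimes K^\perp$. Hence $M=R_K^\perp$.
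\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:equiv}, it is enough to construct faithful transitive and irreducible representations of $G_K$ in time $m^{O(1)}$.

As $T$ is faithful on $P_K/P_K'$, we have $C_{G_K}(P_K)\le P_K$. So each nontrivial normal subgroup of $G_K$ meets $P_K$ nontrivially, and therefore meets $Z_K$ in a nonzero $T$-submodule. By Lemma~\ref{lem:rankone}, $\lambda$ does not vanish on this submodule.

The elements $(u,w,z)$ with $\xi(u)=0$ form a subgroup $P_1$ of index $p$ in $P_K$. The map $(u,w,z)\mapsto\lambda(z)$ is a homomorphism from $P_1$ onto $\F_p$. By the previous paragraph, its kernel $P_0$ is core-free in $G_K$. So $G_K$ acts faithfully and transitively on the $p^2|T|=m^{O(1)}$ cosets of $P_0$. The permutations induced by generators of $G_K$ can be computed from the multiplication formula.

Since $p$ divides $q-1$, the group $P_1/P_0$ has a faithful linear character $\chi$ over $\F_q$. Induce $\chi$ to $G_K$, and use \cite{Ronyai} to find an irreducible submodule, which has dimension at most $p|T|$. The characters of $Z_K$ on this submodule are exactly the $T$-conjugates of $\chi|_{Z_K}$. So it is faithful for $Z_K$, and hence for $G_K$.
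\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{CH} J. J. Cannon and D. F. Holt, Automorphism group computation and isomorphism testing in finite groups, \emph{J. Symbolic Comput.} 35 (2003), 241--267.

\bibitem{GQ} J. A. Grochow and Y. Qiao, On the complexity of isomorphism problems for tensors, groups, and polynomials I: tensor isomorphism-completeness, \emph{SIAM J. Comput.} 52 (2023), 568--617.

\bibitem{GMP} R. M. Guralnick, A. Mar\'oti and L. Pyber, Normalizers of primitive permutation groups, \emph{Adv. Math.} 310 (2017), 1017--1063.

\bibitem{HT} D. Holt and G. Tracey, Comparing the order and the minimal number of generators of a finite irreducible linear group, arXiv preprint, 2021.

\bibitem{JP} A. Jaikin-Zapirain and L. Pyber, Random generation of finite and profinite groups and group enumeration, \emph{Ann. of Math.} 173 (2011), 769--814.

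\bibitem{Kantor} W. M. Kantor, Sylow's theorem in polynomial time, \emph{J. Comput. System Sci.} 30 (1985), 359--394.

\bibitem{KL} W. M. Kantor and E. M. Luks, Computing in quotient groups, \emph{Proc. STOC 1990}, 524--534.

\bibitem{KLM} W. M. Kantor, E. M. Luks and P. D. Mark, Sylow subgroups in parallel, \emph{J. Algorithms} 31 (1999), 132--195.

\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} 198 (1997), 538--562.

\bibitem{Luks93} E. M. Luks, Permutation groups and polynomial-time computation, in \emph{Groups and Computation}, DIMACS Series 11, Amer. Math. Soc., 1993, 139--175.

\bibitem{Luks99} E. M. Luks, Hypergraph isomorphism and structural equivalence of Boolean functions, \emph{Proc. STOC 1999}, 652--658.

\bibitem{Pyber} L. Pyber, Asymptotic results for permutation groups, in \emph{Groups and Computation}, DIMACS Series 11, Amer. Math. Soc., 1993, 197--219.

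\bibitem{QZ} Qiao and Zhang, preprint, 2026; as reported in W. Zhang, Z. Wang and J. Zhuang, On applications of polynomial-time group isomorphism algorithm, arXiv:2611.18084.

\bibitem{RDS} C. M. Roney-Dougal and S. Siccha, Normalisers of primitive permutation groups in quasipolynomial time, \emph{Bull. London Math. Soc.} 52 (2020), 358--366.

\bibitem{Ronyai} L. R\'onyai, Computing the structure of finite algebras, \emph{J. Symbolic Comput.} 9 (1990), 355--373.

\bibitem{Scott} L. L. Scott, Representations in characteristic $p$, \emph{Proc. Sympos. Pure Math.} 37 (1980), 319--331.

\bibitem{Seress} \'A. Seress, \emph{Permutation Group Algorithms}, Cambridge University Press, 2003.

\bibitem{Siccha} S. Siccha, Towards efficient normalizers of primitive groups, in \emph{Mathematical Software -- ICMS 2020}, Springer, 2020.

\bibitem{Wiebking} D. Wiebking, Normalizers and permutational isomorphisms in simply-exponential time, \emph{Proc. SODA 2020}, 230--238.

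\end{thebibliography}
\end{document}
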